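# Sharp Restricted Isometry Constants for Sub-Gaussian Matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** The *restricted isometry constant* $\delta_k$ of a matrix is the worst relative error with which it preserves the squared length of a $k$-sparse vector. For random $m\times n$ matrices its order of magnitude is classical, but its asymptotic value has been known only for bounded or very slowly growing $k$.

We determine this value for every i.i.d. sub-Gaussian matrix and every sparsity with $k\to\infty$ and $k=o(n)$. For Gaussian and Rademacher entries, the property $\delta_k\le\delta$ has a sharp threshold at $m=2k\log(n/k)/(\delta-\log(1+\delta))$. For general unit-variance entries, the threshold is an explicit function of the optimal variance proxy $\sigma^2$, and it equals the Gaussian one exactly when $\sigma^2\le 1+1/\delta$. In contrast, the smallest $k$-sparse eigenvalue has the same limit for all sub-Gaussian laws.

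## I. Introduction

The restricted isometry property (RIP) of Candès and Tao [1] is the standard condition under which one measurement matrix allows stable recovery of all sparse signals. Matrices with independent entries are its standard examples.

Let $A\in\mathbb R^{m\times n}$ have i.i.d. entries distributed as a random variable $\xi$ with mean $0$ and variance $1$. Its extreme $k$-sparse eigenvalues are
$$
\lambda_{\max}=\max_{\|x\|=1,\ \|x\|_0\le k}\frac{\|Ax\|^2}{m},\qquad 
\lambda_{\min}=\min_{\|x\|=1,\ \|x\|_0\le k}\frac{\|Ax\|^2}{m},
$$
and its restricted isometry constant is $\delta_k=\max\{\lambda_{\max}-1,\,1-\lambda_{\min}\}$. The law of $\xi$ is *sub-Gaussian* if its optimal variance proxy
$$
\sigma^2=\sup_{t\ne0}\frac{2\Lambda(t)}{t^2},\qquad \Lambda(t)=\log\mathbb E e^{t\xi},
$$
is finite. We always have $\sigma\ge1$, with equality for Gaussian and Rademacher entries.

For sub-Gaussian entries, $O(\delta^{-2}k\log(n/k))$ rows give $\delta_k\le\delta$ with high probability [2], [3]. What is known beyond this order of magnitude depends on the setting:

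- For *fixed or very slowly growing* $k$, the Gaussian case is understood. Cai, Jiang and Li [4] found the asymptotics when $m\gg\log n$ and $k$ is much smaller than $\log n$. Dong, Jiang, Pham and Yao [5] recently found the sharp RIP threshold for fixed $k$ and $m$ of order $\log n$.
- For *larger* $k$, such as $k=n^{c}$, the precise results are one-sided. Blanchard, Cartis and Tanner [6] and Bah and Tanner [7], [8] obtained Gaussian upper bounds by refining the union bound over supports. Their sharpness was assessed numerically.
- For *general sub-Gaussian entries*, the bounds in [2], [3] involve unspecified constants that depend on the law.

This leaves two basic questions:

1. What is the asymptotic value of $\delta_k$ at the sparsity levels used in compressive sensing?
2. How does it depend on the law of the entries?

We answer both for all $k\to\infty$ with $k=o(n)$. The answers are expressed through
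$$
I(\lambda)=\frac{\lambda-1-\log\lambda}{2},\qquad 
I_\sigma(\lambda)=\sup_{\theta<1/\sigma^2}\frac{\theta\lambda+\log(1-\theta)}2 .\tag{1}
$$
Put $\lambda_\sigma=\sigma^2/(\sigma^2-1)$, with $\lambda_\sigma=I(\lambda_\sigma)=\infty$ if $\sigma=1$. The unconstrained maximizer in (1) is $\theta=1-1/\lambda$, so
$$
I_\sigma(\lambda)=\begin{cases}I(\lambda),&0<\lambda\le\lambda_\sigma,\\[2pt] I(\lambda_\sigma)+\dfrac{\lambda-\lambda_\sigma}{2\sigma^2},&\lambda>\lambda_\sigma.\end{cases}\tag{2}
$$

### A. Technical Overview

**Theorem 1** (Informal; see Theorem 2 and Corollary 1). *Let $1\ll k\ll n$ and $m=\Omega(k\log(n/k))$. Then $\lambda_{\min}$ and $\lambda_{\max}$ are asymptotically the two solutions of $mI_\sigma(\lambda)=k\log(n/k)$. In particular, $\delta_k\le\delta$ has a sharp threshold at*
$$
m=\frac{k\log(n/k)}{I_\sigma(1+\delta)} .
$$

The main task is to show that badly distorted sparse vectors exist. We follow the strategy that Bansal, Bhattacharyya, Chaturvedi and Scarlett [9] used for universal 1-bit compressive sensing. They reduce the failure of a for-all guarantee to the existence of $k$ columns whose row sums are atypical. They then prove existence with the following inequality, grouping pairs of $k$-sets by their overlap.

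**Lemma 1** (de Caen [10]). *For finitely many events $F_S$ of positive probability,*
$$
\Pr\Big[\bigcup_S F_S\Big]\ge\sum_S\frac{\Pr[F_S]^2}{\sum_T\Pr[F_S\cap F_T]} .
$$

For a $k$-set $S\subseteq[n]$, let $X_j(S)=k^{-1/2}\sum_{i\in S}a_{ji}$. The obvious choice of $F_S$ in our problem is $\{\sum_jX_j(S)^2\ge\lambda m\}$. This choice loses an exponential factor near the threshold, even for Gaussian entries. Two sets with a large overlap can both succeed because their common columns have an unusually large sum. For other laws there is the further difficulty that the pair probabilities have no convenient formula.

We therefore require more of $F_S$. We tilt the law of the columns in $S$ and ask that *every subset* of $S$ have a likelihood ratio typical of the tilted law. By an entropy inequality, a $\beta$-fraction of the columns carries at most a $\beta$-fraction of the relative entropy. This cancels the cost of choosing an overlap of size $\beta k$, for all $\beta$ at once. Lemma 1 then gives a probability of $e^{-o(k\log(n/k))}$, which is enough when combined with concentration.

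This argument produces the Gaussian value for every law. When $\sigma>1$ there is a second way to enlarge $\|Ax\|$: retain only the columns that are biased on a fixed set of $O(\log(n/k))$ rows. Combining the two mechanisms gives the linear branch of (2).

The matching upper bound needs more than a plain union bound, since a vector with a few large coordinates has non-Gaussian tails. We condition on the columns that carry those coordinates. There are so few choices for them that all choices are typical.

### B. Other Related Work

Several ingredients have precedents. Controlling information densities for all subsets of a support is used in [11]. For tuples of fixed size, the tightness of the first moment for symmetric properties appears in the theory of random codes [12]. Second moment arguments with conditioning were applied to sparse Gaussian models in [13]–[15]. Our entropy inequality is a form of Han's inequality [16], and the use of concentration to improve a weak second moment bound is due to Frieze [17].

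Oymak and Tropp [18] proved universality of restricted minimum singular values when the dimensions are comparable. A competition between localized and delocalized vectors, governed by the variance proxy, also occurs in the large deviations of the top eigenvalue of a Wigner matrix [19], [20]. Here it determines the *typical* value.

## II. Preliminaries

Logarithms are natural, $G$ is a standard Gaussian variable, and
$$
L=\log(n/k),\qquad \gamma=kL/m .
$$
The law of $\xi$ is fixed. Except in Theorem 3 and its proof, we assume that, as $n\to\infty$,
$$
k\to\infty,\qquad n/k\to\infty,\qquad \gamma=O(1).\tag{3}
$$
Constants $c,C>0$ may depend on the law of $\xi$ and on the bound on $\gamma$. "With high probability" means with probability tending to $1$. In proofs we pass to a subsequence and assume that $\gamma\to\gamma_0\in[0,\infty)$.

Let $\lambda_-(\gamma)<1<\lambda_+(\gamma)$ solve $I_\sigma(\lambda)=\gamma$, and let $\ell_-(\gamma)<1<\ell_+(\gamma)$ solve $I(\lambda)=\gamma$. Then $\lambda_-=\ell_-$ always, and $\lambda_+=\ell_+$ when $\gamma\le I(\lambda_\sigma)$. Under (3), all four numbers are at distance $\Theta(\sqrt\gamma)$ from $1$. This distance is $(2+o(1))\sqrt\gamma$ when $\gamma\to0$.

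### A. Useful Technical Tools

We use four standard facts. See [21] for the first three and [22, Sec. 2.2] for the last.

- *Bounded differences.* If $Z$ is a function of $m$ independent variables, and changing one of them changes $Z$ by at most $b$, then $\Pr[Z-\mathbb EZ\ge t]\le e^{-2t^2/(mb^2)}$.
- *Bernstein's inequality.* If $Z_1,\dots,Z_m$ are i.i.d. and $\mathbb Ee^{|Z_1|/K}\le2$, then
$$
\Pr\Big[\Big|\sum_j(Z_j-\mathbb EZ_j)\Big|\ge t\Big]\le2\exp\Big(-c\min\Big\{\frac{t^2}{mK^2},\frac tK\Big\}\Big).
$$
- *Nets.* For $\eta\le1$, the unit sphere of $\mathbb R^k$ has an $\eta$-net of size at most $(3/\eta)^k$. For a symmetric matrix $M$ and unit vectors $x,z$, we have $|x^\top Mx-z^\top Mz|\le2\|M\|\|x-z\|$.
- *Cramér's theorem.* Let $\Lambda^*(b)=\sup_t(tb-\Lambda(t))$. For i.i.d. copies $\xi_i$ of any real random variable $\xi$,
$$
\lim_{r\to\infty}\frac1r\log\Pr[\xi_1+\dots+\xi_r\ge rb]=-\inf_{y\ge b}\Lambda^*(y).
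$$

In the rest of this section, $\xi$ is sub-Gaussian. If $Y=\sum_iz_i\xi_i$ with $\|z\|\le1$, then $\mathbb Ee^{tY}\le e^{\sigma^2t^2/2}$. For $0\le\theta<1/\sigma^2$ and $u\in\mathbb R$, taking $G$ independent of $Y$ gives
$$
\mathbb Ee^{\theta(u+Y)^2/2}=\mathbb Ee^{\sqrt\theta\,G(u+Y)}\le\frac{1}{\sqrt{1-\theta\sigma^2}}\exp\Big(\frac{\theta u^2}{2(1-\theta\sigma^2)}\Big).\tag{4}
$$

We also need the classical RIP bound in the following form.

**Lemma 2.** *Under (3), $\mathbb E\delta_k^2=O(\gamma)$.*

*Proof.* Take a $1/4$-net on each of the $\binom nk\le e^{kL+k}$ supports. By (4) and Bernstein's inequality,
$$
\Pr[\delta_k>t]\le2\exp\big(5kL-cm\min\{t,t^2\}\big)
$$
once $L\ge1$. Since $\gamma=O(1)$, it follows that $\Pr[\delta_k>y\sqrt\gamma]\le2e^{kL(5-cy)}$ for $y\ge1$, with a new constant $c$. Integrating in $y$ proves the lemma. ∎

### B. Upper Bound for Sub-Gaussian Matrices

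For a unit vector $z\in\mathbb R^k$, let $J(z)=\{i:|z_i|>k^{-1/4}\}$, so that $|J(z)|\le\sqrt k$. Put
$$
V=\sum_{i\in J(z)}z_i\xi_i,\qquad Y=\sum_{i\notin J(z)}z_i\xi_i,\qquad \nu=\mathbb EY^2=1-\mathbb EV^2,
$$
and define
$$
\psi_z(u)=\log\mathbb Ee^{\theta(u+Y)^2/2}.
$$
If $\theta\le\theta_1$ for a constant $\theta_1<1/\sigma^2$, then
$$
|\psi_z(u)|\le C|\theta|(1+u^2),\tag{5}
$$
where $C$ also depends on $\theta_1$. For $\theta>0$ this follows from (4). For $\theta<0$, Jensen's inequality gives $\theta(u^2+\nu)/2\le\psi_z(u)\le0$.

**Lemma 3.** *Suppose that $\theta$ is a nonzero constant less than $1/\sigma^2$, or that $\theta\to0$. Then, uniformly over unit vectors $z$,*
$$
\mathbb E\psi_z(V)\le-\tfrac12\log(1-\theta)+o(\theta^2).
$$

*Proof.* First let $\theta\to0$, and set $R=2VY+Y^2-\nu$. This variable is centered, and by (4) it has a uniformly bounded exponential moment. By independence of $V$ and $Y$,
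$$
\mathbb ER^2=4\nu(1-\nu)+2\nu^2+(\mathbb E\xi^4-3)\sum_{i\notin J(z)}z_i^4\le2+O(k^{-1/2}).
$$
Using $\log y\le y-1$, we obtain
$$
\mathbb E\psi_z(V)=\frac\theta2+\mathbb E\log\mathbb E[e^{\theta R/2}\mid V]\le\frac\theta2+\mathbb Ee^{\theta R/2}-1\le\frac\theta2+\frac{\theta^2}4+o(\theta^2),
$$
as required.

Now let $\theta$ be constant. Take any sequence of vectors $z$, and pass to a subsequence on which $\nu\to\nu_0$. The coefficients of $Y$ are at most $k^{-1/4}$ in magnitude, so $Y$ converges in law to $N(0,\nu_0)$. Consequently,
$$
\psi_z(u)\longrightarrow-\frac12\log(1-\theta\nu_0)+\frac{\theta u^2}{2(1-\theta\nu_0)}
$$
uniformly for $u$ in compact sets. The uniform integrability needed here is immediate for $\theta<0$. For $\theta>0$ it follows from (4) with a slightly larger $\theta$.

By (5) and $\mathbb EV^4=O(1)$, we may take expectations over $V$ to get
$$
\mathbb E\psi_z(V)\longrightarrow-\frac12\log(1-\theta\nu_0)+\frac y2,\qquad y=\frac{\theta(1-\nu_0)}{1-\theta\nu_0}.
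$$
Since $1-y=(1-\theta)/(1-\theta\nu_0)$ and $y\le-\log(1-y)$, this limit is at most $-\frac12\log(1-\theta)$. ∎

**Lemma 4.** *Under (3), for every fixed $\epsilon>0$, with high probability*
$$
\lambda_-(\gamma)-\epsilon\sqrt\gamma\le\lambda_{\min}\le\lambda_{\max}\le\lambda_+(\gamma)+\epsilon\sqrt\gamma .
$$

*Proof.* Let $\mathcal N$ be a $1/L$-net of the unit sphere of $\mathbb R^k$ with $|\mathcal N|\le(3L)^k$. For a $k$-set $S$ and $z\in\mathcal N$, let $x\in\mathbb R^n$ carry the entries of $z$ on $S$, in increasing order of index. Write $(Ax)_j=V_j+Y_j$ according to the decomposition above.

Fix $\zeta>0$. Let $\theta$ be as in Lemma 3, with $|\theta|=O(\sqrt\gamma)$. We use two union bounds.

*Large coordinates.* The sum $\sum_j\psi_z(V_j)$ depends on $(S,z)$ only through $z$ and the columns assigned to $J(z)$. Since $\log n=L+\log k$, the number of possibilities is at most
$$
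(3L)^kn^{\sqrt k}=e^{o(kL)}.
$$
By (4), (5) and Bernstein's inequality, each such sum exceeds its mean by $\zeta kL$ with probability $e^{-\Omega(kL)}$. Here we used $m\theta^2=O(kL)$. Together with Lemma 3, this shows that with high probability, for all $(S,z)$,
$$
\sum_j\psi_z(V_j)\le-\frac m2\log(1-\theta)+2\zeta kL .
$$

*Remaining coordinates.* Conditioning on $V_1,\dots,V_m$ gives
$$
\mathbb E\exp\Big(\frac\theta2\|Ax\|^2-\sum_j\psi_z(V_j)\Big)=1 .
$$
There are at most $e^{(1+o(1))kL}$ pairs $(S,z)$. By Markov's inequality, with high probability the exponent is at most $(1+\zeta)kL$ for all of them.

Adding the two bounds, we find that $q=\|Ax\|^2/m$ satisfies
$$
\frac{\theta q+\log(1-\theta)}2\le(1+3\zeta)\gamma\qquad\text{for all }(S,z).\tag{6}
$$

Suppose that $\gamma_0>0$, and fix $\lambda>\lambda_+(\gamma_0)$. By (1), some constant $\theta\in(0,1/\sigma^2)$ has $(\theta\lambda+\log(1-\theta))/2>\gamma_0$. For small $\zeta$, (6) then forces $q<\lambda$. In the same way, a negative $\theta$ gives $q>\lambda$ for any fixed $0<\lambda<\lambda_-(\gamma_0)$.

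If $\gamma_0=0$, take $\theta=\pm2\sqrt\gamma$. Then (6) gives $|q-1|\le(2+3\zeta+o(1))\sqrt\gamma$.

Finally, passing from the net to all $k$-sparse unit vectors changes $q$ by at most $2\delta_k/L$. By Lemma 2, this is $o(\sqrt\gamma)$ in probability. ∎

## III. Matching Lower Bound for Sub-Gaussian Matrices

We now state Theorem 1 formally.

**Theorem 2.** *Let $\xi$ be sub-Gaussian with mean $0$, variance $1$ and optimal variance proxy $\sigma^2$. Under (3),*
$$
\frac{\lambda_{\max}-1}{\lambda_+(\gamma)-1}\longrightarrow1
\qquad\text{and}\qquad
\frac{1-\lambda_{\min}}{1-\lambda_-(\gamma)}\longrightarrow1
$$
*in mean, and hence in probability.*

**Corollary 1.** *Let $k\to\infty$ and $n/k\to\infty$, and let $\delta\in(0,1)$ depend arbitrarily on $n$. Suppose that*
$$
m=(\kappa+o(1))\frac{k\log(n/k)}{I_\sigma(1+\delta)}
$$
*for a constant $\kappa>0$. Then $\Pr[\delta_k\le\delta]$ tends to $1$ if $\kappa>1$, and to $0$ if $\kappa<1$.*

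The three assumptions in (3) play different roles:

- The condition $\gamma=O(1)$ includes both constant and vanishing distortion. It places no upper bound on $m$.
- The condition $k\to\infty$ is needed for a formula that depends only on $\sigma$. For example, $\delta_1=0$ for Rademacher entries but not for Gaussian ones. No rate of growth is required.
- The condition $n/k\to\infty$ also requires no rate. We do not determine the constants when $k/n$ has a positive limit.

### A. Reduction to Unbalancing

The balancing problem in [9] asks whether some $k$-set has all of its row sums far from zero. We use a version in which each row contributes a score. Write $a_{j,S}=(a_{ji})_{i\in S}$.

**Definition 1.** For a symmetric function $\varphi:\mathbb R^k\to\mathbb R$, the *$\varphi$-imbalance* of $A$ is
$$
Z(\varphi)=\max_{|S|=k}\frac1m\sum_{j=1}^m\varphi(a_{j,S}).
$$

Let $X(y)=k^{-1/2}\sum_iy_i$, so that $X(a_{j,S})=X_j(S)$. Testing $A$ on the vectors $k^{-1/2}\mathbf 1_S$ gives
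$$
\lambda_{\max}-1\ge Z(X^2-1),\qquad 1-\lambda_{\min}\ge Z(1-X^2).\tag{7}
$$

Our first lemma reduces to bounded scores. It has no additive error, which matters when $\gamma\to0$. For $B>0$, put
$$
\mu_B=\mathbb E\min\{X^2,B\},\qquad \varphi_B=\min\{X^2,B\}-\mu_B ,
$$
where the expectation is over $k$ independent copies of $\xi$.

**Lemma 5.** *For $s\in\{+1,-1\}$, we have $\mathbb EZ(s(X^2-1))\ge\mathbb EZ(s\varphi_B)$.*

*Proof.* We change the score one row at a time. Fix all rows except row $j$, and let $R(S)$ be their total contribution. Choose a maximizer $S_0$ of $R$ using only those rows, and set
$$
M=\max_S\big(R(S)+sX_j(S)^2\big),\qquad M_B=\max_S\big(R(S)+s\min\{X_j(S)^2,B\}\big).
$$
We claim that
$$
M\ge M_B+s\,(X_j(S_0)^2-B)_+ .\tag{8}
$$

Let $s=1$. If $X_j(S_0)^2\le B$, the claim is just $M\ge M_B$. Otherwise it follows from $M_B\le R(S_0)+B$ and $M\ge R(S_0)+X_j(S_0)^2$.

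Let $s=-1$, and let $S_1$ attain $M_B$. If $X_j(S_1)^2\le B$, then $M\ge M_B$. Otherwise $M_B\le R(S_0)-B$, while $M\ge R(S_0)-X_j(S_0)^2$. Both cases give (8).

Since $S_0$ is independent of row $j$, we have $\mathbb E(X_j(S_0)^2-B)_+=1-\mu_B$. Thus $\mathbb E[M-s]\ge\mathbb E[M_B-s\mu_B]$. Replacing $s\varphi_B$ by $s(X^2-1)$ in one row therefore cannot decrease the expected maximum. ∎

The second lemma supplies the localized contribution. It allows $\sigma=\infty$.

**Lemma 6.** *Fix $0<\sigma_1<\sigma$ and $\alpha\in(0,1)$, and assume (3). There is an integer $r=O(L)=o(m)$ such that, with high probability, the first $r$ rows determine a set $K$ of $\lceil ne^{-\alpha L}\rceil$ columns satisfying*
$$
\sum_{j\le r}X_j(S)^2\ge(2\sigma_1^2\alpha-o(1))\,kL\qquad\text{for every $k$-set }S\subseteq K .
$$

*Proof.* The function $\Lambda$ is convex and lower semicontinuous, so it is the Legendre transform of $\Lambda^*$. If $\Lambda^*(b)\ge b^2/(2\sigma_1^2)$ held for all $b$, we would have $\Lambda(t)\le\sigma_1^2t^2/2$ for all $t$, contradicting $\sigma_1<\sigma$. Hence some $b\ne0$ satisfies $\Lambda^*(b)<b^2/(2\sigma_1^2)$. Negating $A$ if necessary, assume that $b>0$.

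Let $r=\lfloor2\sigma_1^2\alpha L/b^2\rfloor$. Then $r\to\infty$ and $r/m=O(\gamma/k)\to0$. Call column $i$ *biased* if $\sum_{j\le r}a_{ji}\ge rb$. By Cramér's theorem and the strict inequality above, this has probability at least $4e^{-\alpha L}$ for large $n$.

The number of biased columns is binomial with mean at least $4ne^{-\alpha L}\ge4k$. With high probability, we can therefore take $K$ to be the first $\lceil ne^{-\alpha L}\rceil$ of them. For every $k$-set $S\subseteq K$, Cauchy–Schwarz gives
$$
\sum_{j\le r}X_j(S)^2\ge\frac1r\Big(\sum_{j\le r}X_j(S)\Big)^2\ge krb^2=(2\sigma_1^2\alpha-o(1))\,kL .\qquad∎
$$

### B. Proof of Theorem 2

The main ingredient is the following non-asymptotic bound, proved in Section IV. It holds for every law of the entries.

**Theorem 3.** *Let $1\le k\le n$, and let $P$ be the law of $k$ independent entries. Let $\varphi:\mathbb R^k\to[-B,B]$ be symmetric and measurable. For $\theta>0$, define $Q$ by $dQ/dP=e^{\theta\varphi}/\mathbb E_Pe^{\theta\varphi}$, and let $D=D(Q\|P)$ be the relative entropy. If $mD\le k\log(n/k)$, then*
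$$
\mathbb EZ(\varphi)\ge\mathbb E_Q\varphi-9B\left(\frac km+\theta B\sqrt{\frac km}\right)^{1/2}.
$$

Since $k/m=\gamma/L$, the error term is $O(\sqrt\gamma\,L^{-1/4})=o(\sqrt\gamma)$ whenever $B$ is fixed and $\theta=O(\sqrt\gamma)$. Both conditions hold in the next proof.

**Lemma 7.** *Under (3), for either sign $s$,*
$$
\mathbb EZ(s(X^2-1))\ge(1-o(1))\,|\ell_s(\gamma)-1| .
$$

*Proof.* We apply Theorem 3 to $\varphi=s\varphi_B$ and then use Lemma 5. Under $P$, the variable $X$ converges in law to $G$ by the central limit theorem.

Suppose that $\gamma_0>0$. Fix $\lambda$ strictly between $1$ and $\ell_s(\gamma_0)$, and let $\theta=|1-1/\lambda|/2$. The density $dQ/dP$ is then proportional to
$$
\exp\big(\tfrac12(1-1/\lambda)\min\{X^2,B\}\big).
$$
Without truncation, this tilt transforms $N(0,1)$ into $N(0,\lambda)$, at a cost of $I(\lambda)$ in relative entropy. Let first $k\to\infty$ and then $B\to\infty$. The central limit theorem and dominated convergence give
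$$
\mathbb E_Q\varphi\to|\lambda-1|,\qquad D\to I(\lambda)<\gamma_0 .
$$
Thus Theorem 3 applies for every large fixed $B$ and all large $n$. It follows that $\liminf\mathbb EZ(s(X^2-1))\ge|\lambda-1|$. Now let $\lambda\to\ell_s(\gamma_0)$.

Suppose that $\gamma_0=0$. Let $v_B=\operatorname{Var}(\min\{G^2,B\})$, which tends to $2$ as $B\to\infty$. Fix $B$ and $\epsilon\in(0,1)$, and take $\theta=(1-\epsilon)\sqrt{2\gamma/v_B}$. The function $\varphi$ is bounded and centered, and its variance tends to $v_B$. Expanding in $\theta$ gives
$$
D=(1+o(1))\frac{\theta^2v_B}2=\big((1-\epsilon)^2+o(1)\big)\gamma
$$
and
$$
\mathbb E_Q\varphi=(1+o(1))\,\theta v_B=(1-\epsilon+o(1))\sqrt{2v_B\gamma}.
$$
Theorem 3 again applies. Letting $B\to\infty$ and $\epsilon\to0$ gives the lower bound $(2-o(1))\sqrt\gamma$. ∎

*Proof of Theorem 2.* Let $Y_n$ denote either of the two ratios in the theorem. We first show that
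$$
\liminf\mathbb EY_n\ge1.\tag{9}
$$
For $\lambda_{\min}$, this follows from (7) and Lemma 7. The same holds for $\lambda_{\max}$ when $\gamma_0\le I(\lambda_\sigma)$.

It remains to treat $\lambda_{\max}$ when $\gamma_0>I(\lambda_\sigma)$. Apply Lemma 6 with $\alpha=1-I(\lambda_\sigma)/\gamma_0$ and any $\sigma_1<\sigma$. Condition on an outcome of the first $r$ rows for which $K$ exists. The other rows, restricted to $K$, form an i.i.d. matrix with $|K|/k\to\infty$ and
$$
\frac{k\log(|K|/k)}{m-r}\longrightarrow(1-\alpha)\gamma_0=I(\lambda_\sigma).
$$
By Lemma 7, the conditional expectation of $\max_{S\subseteq K}\sum_{j>r}X_j(S)^2$ is at least $(\lambda_\sigma-o(1))m$. Lemma 6 bounds the contribution of the first $r$ rows for every such $S$. Since $\lambda_{\max}\ge0$ even when $K$ does not exist,
$$
\liminf\mathbb E\lambda_{\max}\ge\lambda_\sigma+2\sigma_1^2\big(\gamma_0-I(\lambda_\sigma)\big).
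$$
By (2), the right side tends to $\lambda_+(\gamma_0)$ as $\sigma_1\to\sigma$. This proves (9).

Lemma 4 shows that $(Y_n-1)_+\to0$ in probability, and Lemma 2 shows that $\mathbb EY_n^2=O(1)$. Hence $\mathbb E(Y_n-1)_+\to0$. Together with (9), this gives
$$
\mathbb E|Y_n-1|=2\,\mathbb E(Y_n-1)_+-\mathbb E(Y_n-1)\longrightarrow0.\qquad∎
$$

*Proof of Corollary 1.* We have $\gamma=(1/\kappa+o(1))I_\sigma(1+\delta)=O(1)$, so Theorem 2 applies. Put $d=\lambda_+(\gamma)-1$. Since $I(1-t)\ge I(1+t)\ge I_\sigma(1+t)$ for $0<t<1$, we have $d\ge1-\lambda_-(\gamma)$. Therefore $\delta_k/d\to1$ in probability.

The derivative of $t\mapsto I_\sigma(1+t)$ is $\frac12\min\{t/(1+t),1/\sigma^2\}$, which is concave and vanishes at $0$. It follows that $I_\sigma(1+t)/t^2$ is nonincreasing for $t>0$. Now use
$$
\frac{I_\sigma(1+\delta)}{I_\sigma(1+d)}\longrightarrow\kappa .
$$
If $\kappa>1$, then eventually $d<\delta$ and $(\delta/d)^2\ge\kappa-o(1)$. If $\kappa<1$, then eventually $d>\delta$ and $(d/\delta)^2\ge1/\kappa-o(1)$. Both conclusions follow. ∎

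## IV. Proof of Theorem 3 (Lower Bound for Unbalancing)

For $0\le u\le k$, let $w_u$ be the density of the first $u$ coordinates under $Q$ with respect to their law under $P$. Let $D_u=\mathbb E_Q\log w_u$, so that $D_0=0$ and $D_k=D$.

Each $w_u$ is symmetric, and it is a conditional expectation of $w_k$ under $P$. Hence $\log w_u$, like $\log w_k$, takes values in an interval of length $2\theta B$. For $U\subseteq[n]$ with $|U|\le k$, define
$$
W_U=\prod_{j=1}^mw_{|U|}(a_{j,U}).
$$
Then $\mathbb EW_U=1$. Moreover, for every $k$-set $S\supseteq U$,
$$
\mathbb E[W_S\mid\text{columns in }U]=W_U.\tag{10}
$$

Set $\Delta=3\theta B\sqrt{mk}$. We apply Lemma 1 to the events
$$
F_S=\big\{\,|\log W_U-mD_{|U|}|\le\Delta\ \text{ for every }U\subseteq S\,\big\},\qquad|S|=k .
$$

### A. Initial Characterization of $F_S$

**Lemma 8.** *We have $\Pr[F_S]\ge\frac12e^{-mD-\Delta}$. On $F_S$, we have $Z(\varphi)\ge\mathbb E_Q\varphi-3B\sqrt{k/m}$.*

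*Proof.* Consider the probability measure with density $W_S$. Under it, the vectors $a_{j,S}$ are i.i.d. with law $Q$. Thus $\log W_U$ is a sum of $m$ independent terms, each with mean $D_{|U|}$ and range of length at most $2\theta B$. By bounded differences and a union bound over $U\subseteq S$, the event $F_S$ fails under this measure with probability at most
$$
2^{k+1}e^{-\Delta^2/(2m\theta^2B^2)}=2^{k+1}e^{-9k/2}\le\tfrac12 .
$$
Since $W_S\le e^{mD+\Delta}$ on $F_S$, we get $\frac12\le\mathbb E[W_S\mathbf 1_{F_S}]\le e^{mD+\Delta}\Pr[F_S]$.

The second claim follows from the identity
$$
\log W_S-mD=\theta\Big(\sum_j\varphi(a_{j,S})-m\,\mathbb E_Q\varphi\Big).\qquad∎
$$

### B. Analysis of the Overlaps

The first lemma below is the form of Han's inequality that we need. We include its short proof.

**Lemma 9.** *For $0\le u\le k$, we have $D_u\le uD/k$.*

*Proof.* Let $(y_1,\dots,y_k)$ have law $Q$. By the chain rule, $D_{u+1}-D_u$ is the expected relative entropy of the conditional law of $y_{u+1}$ given $y_1,\dots,y_u$, with respect to the law of $\xi$.

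By convexity of relative entropy, removing $y_1$ from the conditioning cannot increase this quantity. By exchangeability, the result is $D_u-D_{u-1}$. Thus $u\mapsto D_u$ is convex, and the claim follows from $D_0=0$ and $D_k=D$. ∎

**Lemma 10.** *If $|S\cap T|=u$, then $\Pr[F_S\cap F_T]\le e^{-2mD+3\Delta}(n/k)^u$.*

*Proof.* Let $U=S\cap T$, and let $E$ be the event $\{W_U\le e^{mD_u+\Delta}\}$. On $F_S\cap F_T$, the event $E$ holds and $W_SW_T\ge e^{2mD-2\Delta}$.

Given the columns in $U$, the variables $W_S$ and $W_T$ are independent. By (10),
$$
\Pr[F_S\cap F_T]\le e^{-2mD+2\Delta}\,\mathbb E[W_SW_T\mathbf 1_E]=e^{-2mD+2\Delta}\,\mathbb E[W_U^2\mathbf 1_E].
$$
Since $\mathbb EW_U=1$, the last expectation is at most $e^{mD_u+\Delta}$. Lemma 9 and the hypothesis of Theorem 3 give $mD_u\le u\log(n/k)$. ∎

### C. Completing the Proof

A uniformly random $k$-set contains a given $u$-set with probability at most $(k/n)^u$. For fixed $S$, the fraction of $k$-sets $T$ with $|S\cap T|=u$ is therefore at most $\binom ku(k/n)^u$. The factor $(k/n)^u$ cancels the factor $(n/k)^u$ in Lemma 10, so
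$$
\sum_T\Pr[F_S\cap F_T]\le\binom nk e^{-2mD+3\Delta}\sum_{u=0}^k\binom ku=\binom nk2^ke^{-2mD+3\Delta}.
$$
Lemmas 1 and 8 now give
$$
\Pr\Big[Z(\varphi)\ge\mathbb E_Q\varphi-3B\sqrt{k/m}\Big]\ge\Pr\Big[\bigcup_SF_S\Big]\ge2^{-k-2}e^{-5\Delta}=:p_0 .
$$

Changing one row of $A$ changes $Z(\varphi)$ by at most $2B/m$. By bounded differences, for $t\ge0$,
$$
\Pr[Z(\varphi)\ge\mathbb EZ(\varphi)+t]\le e^{-mt^2/(2B^2)} .
$$
Comparing the last two displays yields
$$
\mathbb EZ(\varphi)\ge\mathbb E_Q\varphi-3B\sqrt{\frac km}-B\sqrt{\frac{2\log(1/p_0)}m}.
$$
Finally, $\log(1/p_0)\le15(k+\theta B\sqrt{mk})$ and $3+\sqrt{30}<9$. This proves Theorem 3. ∎

## V. Rademacher, Sparse and Heavy-Tailed Measurements

By (2), $I_\sigma(1+\delta)\le I(1+\delta)$, with equality exactly when $\sigma^2\le1+1/\delta$. Corollary 1 therefore shows that no fixed sub-Gaussian law improves on the Gaussian threshold
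$$
m=\frac{2k\log(n/k)}{\delta-\log(1+\delta)}.\tag{11}
$$
For fixed $\delta$, it also identifies all laws that attain this threshold.

**Example 1.** Let $\xi=\pm p^{-1/2}$ with probability $p/2$ each, and let $\xi=0$ otherwise. Then
$$
\sigma^2=\sup_{t>0}\frac{2\log(1-p+p\cosh t)}{pt^2}.
$$
For $p\ge1/3$, we have $\mathbb E\xi^{2j}=p^{1-j}\le(2j-1)!!$ for all $j\ge1$, so $\sigma=1$. This range includes Rademacher matrices and the sparse projections of Achlioptas [23].

Sparser matrices can still attain (11). For instance, numerical evaluation gives $\sigma^2\approx1.70$ at $p=1/10$, and any law with $\sigma^2\le2$ attains (11) for all $\delta<1$. As $p\to0$ we have $\sigma\to\infty$, so for each fixed $\delta$ there are sparse sign matrices that need strictly more rows.

The lower bound also extends to $\sigma=\infty$. That heavier tails can force extra rows was already known for exponential entries [24].

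**Corollary 2.** *Suppose that $\xi$ has mean $0$ and variance $1$ but is not sub-Gaussian. If $k\to\infty$, $n/k\to\infty$ and $m=\Theta(k\log(n/k))$, then $\delta_k\to\infty$ in probability.*

*Proof.* Lemma 6 with $\alpha=1/2$ gives $\lambda_{\max}\ge(\sigma_1^2-o(1))\gamma$ with high probability. Here $\gamma$ is bounded away from $0$, and $\sigma_1$ can be any constant. ∎

## References

[1] E. Candès and T. Tao, "Decoding by linear programming," *IEEE Trans. Inf. Theory*, 2005.

[2] R. Baraniuk, M. Davenport, R. DeVore and M. Wakin, "A simple proof of the restricted isometry property for random matrices," *Constr. Approx.*, 2008.

[3] S. Mendelson, A. Pajor and N. Tomczak-Jaegermann, "Uniform uncertainty principle for Bernoulli and subgaussian ensembles," *Constr. Approx.*, 2008.

[4] T. T. Cai, T. Jiang and X. Li, "Asymptotic analysis for extreme eigenvalues of principal minors of random matrices," *Ann. Appl. Probab.*, 2021.

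[5] Z. Dong, T. Jiang, T. Pham and J. Yao, "Extreme principal minors of Wishart and deformed GOE matrices," arXiv:2608.13154, 2026.

[6] J. Blanchard, C. Cartis and J. Tanner, "Compressed sensing: How sharp is the restricted isometry property?" *SIAM Review*, 2011.

[7] B. Bah and J. Tanner, "Improved bounds on restricted isometry constants for Gaussian matrices," *SIAM J. Matrix Anal. Appl.*, 2010.

[8] B. Bah and J. Tanner, "Bounds of restricted isometry constants in extreme asymptotics: Formulae for Gaussian matrices," *Linear Algebra Appl.*, 2014.

[9] S. Bansal, A. Bhattacharyya, A. Chaturvedi and J. Scarlett, "Universal 1-bit compressive sensing for bounded dynamic range signals," arXiv preprint, 2022.

[10] D. de Caen, "A lower bound on the probability of a union," *Discrete Math.*, 1997.

[11] J. Scarlett and V. Cevher, "Limits on support recovery with probabilistic models: An information-theoretic framework," *IEEE Trans. Inf. Theory*, 2017.

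[12] V. Guruswami, J. Mosheiff, N. Resch, S. Silas and M. Wootters, "Threshold rates for properties of random codes," *IEEE Trans. Inf. Theory*, 2022.

[13] D. Gamarnik and I. Zadik, "Sparse high-dimensional linear regression. Estimating squared error and a phase transition," *Ann. Statist.*, 2022.

[14] G. Reeves, J. Xu and I. Zadik, "The all-or-nothing phenomenon in sparse linear regression," *COLT*, 2019.

[15] J. Niles-Weed and I. Zadik, "The all-or-nothing phenomenon in sparse tensor PCA," *NeurIPS*, 2020.

[16] T. S. Han, "Nonnegative entropy measures of multivariate symmetric correlations," *Inform. Control*, 1978.

[17] A. Frieze, "On the independence number of random graphs," *Discrete Math.*, 1990.

[18] S. Oymak and J. Tropp, "Universality laws for randomized dimension reduction, with applications," *Inf. Inference*, 2018.

[19] A. Guionnet and J. Husson, "Large deviations for the largest eigenvalue of Rademacher matrices," *Ann. Probab.*, 2020.

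[20] F. Augeri, A. Guionnet and J. Husson, "Large deviations for the largest eigenvalue of sub-Gaussian matrices," *Comm. Math. Phys.*, 2021.

[21] R. Vershynin, *High-Dimensional Probability*, Cambridge University Press, 2018.

[22] A. Dembo and O. Zeitouni, *Large Deviations Techniques and Applications*, 2nd ed., Springer, 1998.

[23] D. Achlioptas, "Database-friendly random projections: Johnson–Lindenstrauss with binary coins," *J. Comput. Syst. Sci.*, 2003.

[24] R. Adamczak, A. Litvak, A. Pajor and N. Tomczak-Jaegermann, "Restricted isometry property of matrices with independent columns and neighborly polytopes by random sampling," *Constr. Approx.*, 2011.
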